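# Mean convergence of martingales from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the mean convergence theorem for forward and backward martingales indexed by arbitrary directed sets, including conditional expectations with values in an arbitrary Banach space. This is the main theorem of Perrone and Van Belle [PV]. The proof rests on one estimate, obtained from the triangle inequality and Jensen's inequality. It reduces convergence of the martingale to convergence of finitely many monotone nets of real numbers. No orthogonality, uniform convexity, weak compactness, stopping time or maximal inequality is used.

## 1. The theorem

Let $(\Omega,\mathcal A,P)$ be a probability space, $V$ a Banach space, and $1\le p<\infty$. Write $L^p(V)$ for the Bochner space and $\|\cdot\|_p$ for its norm.

Let $(\mathcal F_\lambda)$ be an increasing or decreasing net of sub-σ-algebras, indexed by any directed set. We adjoin the null sets of $\mathcal A$ to each $\mathcal F_\lambda$, which does not change its conditional expectation. Put

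$$\mathcal F_\infty=\sigma\Big(\bigcup_\lambda\mathcal F_\lambda\Big)\ \text{ (increasing case)},\qquad \mathcal F_\infty=\bigcap_\lambda\mathcal F_\lambda\ \text{ (decreasing case)}.$$

Up to null sets, these are the join and meet used in [PV]. Write $E_\lambda$ and $E_\infty$ for the conditional expectations.

A *forward martingale* (increasing case) satisfies $f_\lambda=E_\lambda f_\mu$ for $\lambda\le\mu$. A *backward martingale* (decreasing case) satisfies $f_\mu=E_\mu f_\lambda$ for $\lambda\le\mu$.

**Theorem.**

1. *In both cases, $E_\lambda f\to E_\infty f$ in $L^p(V)$ for every $f\in L^p(V)$.*
2. *Every backward martingale in $L^p(V)$ converges in $L^p(V)$. Its limit equals $E_\infty f_\lambda$ for every $\lambda$.*
3. *Let $(f_\lambda)$ be a real forward martingale. Suppose that $p>1$ and it is bounded in $L^p$, or that $p=1$ and it is uniformly integrable. Then it converges in $L^p$ to an $\mathcal F_\infty$-measurable $f_\infty$, and $f_\lambda=E_\lambda f_\infty$ for every $\lambda$.*

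This contains the main result of [PV], namely their Corollaries 6.12, 6.13 and 7.8. They assume that the probability space is essentially standard Borel, and that $p\ge2$ in part 3. Their categorical formulation is recovered in Section 4.

## 2. Earlier proofs, and what is new

The theorem is essentially classical. For directed index sets see Krickeberg [Kri] and Helms [H]. For vector values see Scalora [S], Chatterji [C] and Uhl [U]. For monotone nets of projections see Barry [B]. The shortest earlier proofs known to me follow one of two routes.

**The Hilbert space route.** For a real $L^2$ martingale and $\lambda\le\mu$, Pythagoras gives
$$\|f_\mu-f_\lambda\|_2^2=\big|\,\|f_\mu\|_2^2-\|f_\lambda\|_2^2\,\big|.$$
So an $L^2$-bounded martingale is Cauchy; see [VB] for this argument with nets. One then changes the exponent for bounded functions and extends to $L^p(V)$ by linearity and density. Part 3 with $p<2$ needs a further argument to produce the limit, such as weak compactness or Doob's convergence theorem. The proof in [PV] is a categorical version of this route.

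**The uniform convexity route.** This treats real martingales for all $1<p<\infty$ together; see Landers and Rogge [LR]. It requires the uniform convexity of $L^p$. The case $p=1$ and general Banach spaces need separate treatment.

**What is new** is inequality (1) below and the proof built on it, which to my knowledge have not appeared before. The proof is simpler than these routes in three respects.

- **It is direct.** The Cauchy estimate is made in $L^p(V)$ itself, for every $p$, every $V$ and both directions of time. No scalar or $L^2$ convergence theorem is proved first.
- **It uses less structure.** The only geometric input is the triangle inequality. The convergence argument works unchanged in a metric space (Section 5).
- **One estimate covers every case.** The uniformly integrable case and the range $1<p<2$ need no additional argument.

For part 1 alone, a streamlined Hilbert space proof is of comparable length. There the saving is in prerequisites and reductions.

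Two ingredients have precedents. The submartingales $\|f_n-v\|$ were used by Doss [D] and Neveu [N, §V-2], together with the scalar submartingale convergence theorem. We need only the convergence of their *expectations*. Compactness criteria for the convergence of vector martingales are also known [U, Kru], so the novelty in Lemma 2 is its proof.

## 3. The proof

We use the following standard facts of integration theory (see [HNVW, Chapters 1 and 2]), together with Fatou's lemma and the π–λ theorem.

- Bochner $L^p$ spaces are complete, and simple functions are dense in them.
- Conditional expectation is linear, has the tower property, and satisfies Jensen's inequality $\|E[u\mid\mathcal B]\|^p\le E[\|u\|^p\mid\mathcal B]$. In particular, it is a contraction on $L^p(V)$.

For a finite nonempty set $S\subset V$, write $d(x,S)=\min_{v\in S}\|x-v\|$.

**Lemma 1.** *Let $g\in L^p(V)$ and $h=E[g\mid\mathcal B]$, where $\mathcal B$ is a sub-σ-algebra. For every finite nonempty $S\subset V$,*

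$$E\|g-h\|^p\ \le\ 2^p\,E\,d(h,S)^p+2^{p-1}\sum_{v\in S}\big(E\|g-v\|^p-E\|h-v\|^p\big).\tag{1}$$

*Proof.* By Jensen's inequality, $J_v:=E[\|g-v\|^p\mid\mathcal B]-\|h-v\|^p$ is nonnegative. For $w\in S$, condition the inequality $\|g-h\|^p\le2^{p-1}(\|g-w\|^p+\|h-w\|^p)$ on $\mathcal B$. This gives

$$E[\|g-h\|^p\mid\mathcal B]\ \le\ 2^p\|h-w\|^p+2^{p-1}J_w\ \le\ 2^p\|h-w\|^p+2^{p-1}\sum_{v\in S}J_v .$$

Take the pointwise minimum over $w\in S$ and integrate. ∎

**Lemma 2.** *Let $(f_\lambda)$ be a forward or backward martingale in $L^p(V)$ with the following property.*

> **(T)** *For each $\varepsilon>0$ there is a finite nonempty $S\subset V$ such that $\|d(f_\lambda,S)\|_p\le\varepsilon$ for all large $\lambda$.*

*Then $f_\lambda$ converges in $L^p(V)$ to an $\mathcal F_\infty$-measurable $f_\infty$. In the forward case, $f_\lambda=E_\lambda f_\infty$ for every $\lambda$.*

*Proof.* Fix $\varepsilon$ and $S$ as in (T). For $v\in S$, the real net $a_v(\lambda)=E\|f_\lambda-v\|^p$ is monotone by Jensen's inequality. It eventually lies in $[0,(\varepsilon+\operatorname{diam}S)^p]$, so it converges.

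If $\lambda\le\mu$, one of $f_\lambda,f_\mu$ is a conditional expectation of the other. Hence, for large $\lambda$ and all $\mu\ge\lambda$, inequality (1) gives

$$\|f_\mu-f_\lambda\|_p^p\ \le\ (2\varepsilon)^p+2^{p-1}\sum_{v\in S}|a_v(\mu)-a_v(\lambda)|\ \le\ (3\varepsilon)^p .$$

So the net is Cauchy, and it has a limit $f_\infty$.

The functions measurable for a given sub-σ-algebra form a closed subspace of $L^p(V)$. In the forward case, $f_\infty$ is therefore $\mathcal F_\infty$-measurable, and $E_\lambda f_\infty=\lim_\mu E_\lambda f_\mu=f_\lambda$. In the backward case, $f_\infty$ is measurable for every $\mathcal F_\lambda$. These all contain the null sets, so it is measurable for their intersection. ∎

**Proof of part 1.** Given $\varepsilon>0$, choose a simple function $s=\sum_{i=1}^n1_{A_i}v_i$, with $(A_i)$ a partition of $\Omega$, such that $\|f-s\|_p\le\varepsilon$. Every $E_\lambda s=\sum_i(E_\lambda1_{A_i})v_i$ takes values in the convex hull of $v_1,\dots,v_n$. This hull is compact, so it lies within distance $\varepsilon$ of a finite set $S$. Thus, for all $\lambda$,

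$$\|d(E_\lambda f,S)\|_p\le\|E_\lambda(f-s)\|_p+\varepsilon\le2\varepsilon .$$

By Lemma 2, $E_\lambda f$ converges to an $\mathcal F_\infty$-measurable $f_\infty$.

In the decreasing case, $f_\infty=E_\infty f_\infty=\lim_\lambda E_\infty E_\lambda f=E_\infty f$.

In the increasing case, $E_\lambda f_\infty=E_\lambda f$ for all $\lambda$. So $f_\infty$ and $f$ have the same integral over each set of the algebra $\bigcup_\lambda\mathcal F_\lambda$. By the π–λ theorem the same holds on $\mathcal F_\infty$, and again $f_\infty=E_\infty f$.

**Proof of part 2.** Fix $\lambda$. Since $f_\mu=E_\mu f_\lambda$ for $\mu\ge\lambda$, part 1 gives $f_\mu\to E_\infty f_\lambda$.

**Proof of part 3.** Under either hypothesis the martingale is uniformly integrable, because $|x|1_{|x|>M}\le M^{1-p}|x|^p$. For the grid $S=\varepsilon\mathbb Z\cap[-M,M]$ we have

$$d(x,S)\le\varepsilon+|x|1_{|x|>M}.$$

So (T) holds with exponent $1$. By Lemma 2, $f_\lambda$ converges in $L^1$ to an $\mathcal F_\infty$-measurable $f_\infty$, and $f_\lambda=E_\lambda f_\infty$. Closed balls of $L^p$ are closed in $L^1$ by Fatou's lemma, so $f_\infty\in L^p$. Part 1 now gives convergence in $L^p$. ∎

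Corollary 6.12 of [PV] also allows a forward martingale with $f_\lambda=E_\lambda f$ only for large $\lambda$. Such a martingale converges to $E_\infty f$ by part 1. Passing to the limit in $f_\lambda=E_\lambda f_\mu$ gives $f_\lambda=E_\lambda E_\infty f$ for every $\lambda$.

## 4. The categorical formulation

In [PV] the theorem is deduced from the "idempotent Levi property" of Markov kernels (their Theorem 6.9). We did not need that property, but it follows quickly from Section 3.

A measure-preserving Markov kernel $k$ induces a contraction between $L^1$ spaces by $k^*u(x)=\int u(y)\,k(dy\mid x)$. We use the conventions of [PV].

- Two kernels are identified when their operators agree.
- Convergence $k_\lambda\to k$ means that $k_\lambda^*1_A\to k^*1_A$ in $L^1$ for every measurable $A$. By density of simple functions, this is strong convergence of the operators on $L^1$.
- Idempotents are ordered by $e\le e'$ when $ee'=e'e=e$.
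- A probability space is *essentially standard Borel* if it is isomorphic, through such kernels, to a standard Borel probability space.

We need one further standard fact. On a standard Borel probability space, every sub-σ-algebra $\mathcal B$ has a regular conditional probability, that is, a kernel whose operator is $E[\,\cdot\mid\mathcal B]$.

**Corollary.** *On an essentially standard Borel probability space, every increasing (decreasing) net of idempotent measure-preserving kernels has a supremum (infimum) and converges to it.*

*Proof.* We first show that every idempotent $e$ is a conditional expectation. Give $\Omega^2$ the measure $Q(dx,dy)=P(dx)\,e(dy\mid x)$, whose two marginals are $P$. The family

$$\mathcal I=\{B\in\mathcal A:\ 1_B(x)=1_B(y)\ \ Q\text{-a.s.}\}$$

is a σ-algebra containing the null sets.

Let $u$ be bounded and measurable, and put $w=e^*u$. Since $e^*w=w$, the variable $w(x)$ is the conditional expectation of $w(y)$ given $x$. These two variables have the same law, so the sum in (1) vanishes. Taking finer and finer grids $S$ in (1) gives $w(x)=w(y)$ $Q$-a.s. Hence $w$ is $\mathcal I$-measurable. For $B\in\mathcal I$,

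$$\int_Bw\,dP=\int1_B(x)u(y)\,dQ=\int1_B(y)u(y)\,dQ=\int_Bu\,dP .$$

Thus $e^*=E[\,\cdot\mid\mathcal I]$.

Conjugation by an isomorphism preserves idempotents, their order and strong convergence. So we may assume that the space is standard Borel, where every conditional expectation comes from a kernel. Idempotents then correspond to sub-σ-algebras containing the null sets.

Under this correspondence, $\le$ is inclusion. One implication is the tower property, and the other follows by applying the operators to indicators. The required supremum or infimum therefore corresponds to $\mathcal F_\infty$. Convergence is part 1 of the Theorem with $f=1_A$ and $p=1$. ∎

The quantity $\int_AE[1_B\mid\mathcal I]\,dP$ is symmetric in $A$ and $B$, so every idempotent is its own Bayesian inverse. The convergence therefore also holds in the two-sided topology of [PV].

A topologically enriched functor $F$ into Banach spaces preserves convergence by definition. If $e_\infty$ denotes the limit in the Corollary, then $F(e_\lambda)\to F(e_\infty)$ strongly. The equations comparing $F(e_\lambda)$ with a fixed idempotent pass to the strong limit, so $F(e_\infty)$ is again the supremum or infimum. This recovers [PV, Theorem 7.2].

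## 5. Remarks

**Condition (T) is necessary.** If $f_\lambda\to f_\infty$ in $L^p(V)$, take $S$ to be the set of values of a simple function close to $f_\infty$. So Lemma 2 applies to every martingale that converges in mean.

**Metric spaces.** The proof of Lemma 1 uses only that $h$ is $\mathcal B$-measurable and that
$$d(h,v)\le E[d(g,v)\mid\mathcal B]\quad\text{for every }v.$$
This is Doss's definition of a conditional mean in a metric space [D]. With it, Lemma 1 and the convergence statement of Lemma 2 hold verbatim in any complete separable metric space.

**The exponent must be finite.** Take the dyadic filtration on $[0,1]$ and $f=1_{[0,1/3]}$. On the dyadic interval containing $1/3$, the function $E_nf$ is constant, while $f$ takes both values $0$ and $1$ on sets of positive measure. So $\|E_nf-f\|_\infty\ge1/2$ for all $n$. The convergence results of [PV] must therefore be read with finite exponents, and the $L^\infty$ case stated in their Theorem 5.3 does not hold.

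## References

- [B] J. Y. Barry, *On the convergence of ordered sets of projections*, Proc. Amer. Math. Soc. 5 (1954), 313–314.
- [C] S. D. Chatterji, *Martingale convergence and the Radon–Nikodym theorem in Banach spaces*, Math. Scand. 22 (1968), 21–41.
- [D] S. Doss, *Moyennes conditionnelles et martingales dans un espace métrique*, C. R. Acad. Sci. Paris 254 (1962), 3630–3632.
- [H] L. L. Helms, *Mean convergence of martingales*, Trans. Amer. Math. Soc. 87 (1958), 439–446.
- [HNVW] T. Hytönen, J. van Neerven, M. Veraar and L. Weis, *Analysis in Banach Spaces, Volume I*, Springer, 2016.
- [Kri] K. Krickeberg, *Convergence of martingales with a directed index set*, Trans. Amer. Math. Soc. 83 (1956), 313–337.
- [Kru] Ł. Kruk, *Convergence of tight asymptotic martingales in a Banach space*, Math. Scand. 79 (1996), 153–160.
- [LR] D. Landers and L. Rogge, *Martingale representation in uniformly convex spaces*, Proc. Amer. Math. Soc. 75 (1979), 108–110.
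- [N] J. Neveu, *Discrete-Parameter Martingales*, North-Holland, 1975.
- [PV] P. Perrone and R. Van Belle, *Convergence of martingales via enriched dagger categories*, arXiv:2404.15191.
- [S] F. S. Scalora, *Abstract martingale convergence theorems*, Pacific J. Math. 11 (1961), 347–374.
- [U] J. J. Uhl, *The Radon–Nikodym theorem and the mean convergence of Banach space valued martingales*, Proc. Amer. Math. Soc. 21 (1969), 139–144.
- [VB] R. Van Belle, *A categorical treatment of the Radon–Nikodym theorem and martingales*, arXiv:2305.03421.
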